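\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bv}{\mathbf v}
\newcommand{\hSh}{\widehat{Sh}}
\newcommand{\htau}{\widehat\tau}
\newcommand{\RHom}{R\mathcal{H}om_S}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[A faithful shuffle presentation]{A faithful shuffle presentation of the $K$-theoretic Hall algebra of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

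\begin{abstract}
We compute the kernel and the image of Zhao's homomorphism from the $K$-theoretic Hall algebra of a smooth projective surface to the shuffle algebra. It is never injective. We lift it to an isomorphism onto an explicit shuffle algebra of formal series, and we give defining relations for the Hall algebra of every smooth quasi-projective surface. In length $n$ both descriptions hold over $\Z[1/n!]$, and over no smaller ring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $S$ be a smooth connected quasi-projective surface over an algebraically closed field $\Bbbk$ of characteristic $0$. Let $Coh_n$ be the stack of sheaves of length $n$ on $S$, and write $K$ for the Grothendieck group of coherent sheaves. For projective $S$, Zhao \cite{Zh} made
$$K(Coh)=\bigoplus_{n\ge0}K(Coh_n)$$
into an associative algebra. By torus localization he obtained a homomorphism
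$$\tau:K(Coh)\to Sh=\bigoplus_{n\ge0}K(S^n)(z_1,\dots,z_n)^{\Sn_n}$$
to a shuffle algebra of rational functions.

One would like such a homomorphism to compute the Hall algebra. This requires knowing its image and what it forgets. We determine both, and we recover the forgotten part by expanding the shuffle kernel as a power series \emph{before} symmetrizing.

\subsection{Description of Our Results}

Since $Coh_1=S\times B\mathbb G_m$, the $n$-fold Hall product is a map
$$\mu:T_n:=K(S^n)[z_1^{\pm1},\dots,z_n^{\pm1}]\longrightarrow K(Coh_n).$$
Algebraic $K$-theory has no K\"unneth formula in general, and $\bigoplus T_n$ takes the place of the tensor algebra on $K(Coh_1)$. The group $\Sn_n$ permutes the factors of $S^n$ and the variables simultaneously. Let $s_i=(i,i+1)$, let $\Delta_{ij}$ be the class of the structure sheaf of the $(i,j)$-th diagonal, and let $\omega_i$ be the class of the canonical bundle of the $i$-th factor. Put
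$$\zeta_{ij}(x)=\wedge^\bullet(x\Delta_{ij})=\sum_{r\ge0}(-x)^r\wedge^r\Delta_{ij},\qquad
\sigma(f)=\sum_{w\in\Sn_n}w\Big[f\prod_{i<j}\zeta_{ij}\Big(\frac{z_j}{z_i}\Big)\Big].$$
For $f\in T_n$ we regard $\sigma(f)$ as a formal series, infinite in all directions. It belongs to a shuffle algebra $\hSh$ of such series (Definition \ref{def:sh}).

\begin{theorem}\label{thm:A}
Let $S$ be projective. Euler characteristics of tautological classes define isomorphisms
$$\htau:K(Coh_n)[1/n!]\xrightarrow{\ \sim\ }\sigma\big(T_n[1/n!]\big)$$
with $\htau\mu=\sigma$. They carry the Hall product to the shuffle product. In particular $K(Coh)_\Q$ is isomorphic to the subalgebra $\bigoplus_n\sigma(T_{n,\Q})$ of $\hSh$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $S$ be quasi-projective. Over $\Z[1/n!]$ the map $\mu:T_n\to K(Coh_n)$ is surjective. Its kernel is the span $J_n$ of the following elements, where $f,h\in T_n$:
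\begin{gather}
f-s_if,\qquad f|_{\Delta_{i,i+1}}=0;\label{R1}\\
h\,(z_{i+1}-\omega_{i+1}z_i)\big((z_i-z_{i+1})(z_i-\omega_iz_{i+1})+z_iz_{i+1}\Delta_{i,i+1}\big),\qquad h=s_ih;\label{R2}\\
h\Big(\frac{z_i}{z_{i+1}}-\frac{z_{i+1}}{z_i}-\frac{z_{i+1}}{z_{i+2}}+\frac{z_{i+2}}{z_{i+1}}\Big),\qquad h=s_ih=s_{i+1}h.\label{R3}
\end{gather}
\end{theorem}

No condition is imposed on the cohomology, the Chow groups or the canonical class of $S$. The coefficient ring is optimal: for every $S$, the map $\mu$ fails to be surjective unless all primes $p\le n$ are inverted. Moreover, the integral Hall algebra of an Enriques surface has no faithful shuffle presentation of this kind. Both facts are proved in Section \ref{sec:primes}. We do not determine $K(Coh_n)$ at the primes $p\le n$.

To describe $\tau$, fix a total order on $\Z_{>0}\times\Z$. For a non-decreasing sequence $\bv=(v_1,\dots,v_\ell)$ with $v_i=(k_i,d_i)$, let $\Aut\bv\subset\Sn_\ell$ be its stabilizer. Ordered products of iterated commutators give a map (Definition \ref{def:P})
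$$P:B_n:=\bigoplus_{\bv:\ k_1+\dots+k_\ell=n}K(S^\ell)^{\Aut\bv}\longrightarrow T_n,$$
and $\mu P:B_n\to K(Coh_n)$ is bijective over $\Z[1/n!]$ by Theorem \ref{thm:basis}.

\begin{theorem}\label{thm:C}
Let $S$ be projective and $\gamma=(\gamma_\bv)\in B_{n,\Q}$. Then
$$\tau\mu P(\gamma)=0\quad\Longleftrightarrow\quad\gamma_\bv\prod_{i=1}^\ell(1-\omega_i)^{k_i-1}=0\ \text{ for all }\bv.$$
Hence
$$\tau\big(K(Coh_n)_\Q\big)\cong\bigoplus_{\bv:\ k_i\le3}\ \prod_i(1-\omega_i)^{k_i-1}\,K(S^\ell)_\Q^{\Aut\bv},$$
and $\tau$ is not injective on $K(Coh_n)_\Q$ for any $n\ge2$.
\end{theorem}

\subsection{Structure of the Paper}

Section \ref{sec:K} collects the properties of the Hall product that we need. In Section \ref{sec:sh} we construct $\htau$ and evaluate it on products of commutators. In Section \ref{sec:punctual} we show, using sheaves supported at one point, that these products span the Hall algebra. This gives Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:rel} and \ref{sec:tau}. Section \ref{sec:primes} treats small primes.

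\subsection{Relations to Other Work}

The Hall algebra was also constructed by Kapranov and Vasserot \cite{KV}, and it was categorified by Porta and Sala \cite{PS}. Negu\c t \cite{N1} introduced the shuffle algebra of a surface and found the quadratic relation \eqref{R2} for Hecke operators. Peng and Zhao \cite{PZ} proved \eqref{R3} for $n=3$ and $h=(z_1z_2z_3)^a$. The point of Theorem \ref{thm:B} is that no further generators or relations are needed.

In $K$-theory the closest result is that of P\u adurariu \cite{Pa}. He proved a PBW theorem for the \emph{image} of the topological version of $\tau$, over $\Q$ and for $H^1(S,\Q)=0$, and asked for an algebraic version. For $\mathbb A^2$ with its torus action, see Schiffmann--Vasserot \cite{SV} and Negu\c t \cite{N2}.

In rational Borel--Moore homology, the analogue of Theorem \ref{thm:B} for surfaces with pure cohomology is due to Mellit, Minets, Schiffmann and Vasserot \cite{MMSV}. Our relations, and their degeneration to a current Lie algebra, are modelled on theirs. The groups $K(S^n)$ can have infinite rank, so we replace dimension counts by a specialization argument.

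We borrow three further ideas. The use of ordered products indexed by lattice points comes from the elliptic Hall algebra \cite{BS}. The stratification of commuting varieties by Jordan type is standard and is used, for instance, in \cite{N2}. Formula \eqref{eq:CT} is a geometric form of the integral formula for the Hopf pairing in \cite{N0}.

\section{The Hall Product with Parameters}\label{sec:K}

Fix a subring $\Lambda\subset\Q$. In Sections \ref{sec:K}--\ref{sec:rel} all Grothendieck groups are tensored with $\Lambda$, and \emph{we only consider total lengths $n$ such that $n!$ is invertible in $\Lambda$}.

\subsection{Specialization}

All our stacks are quotient stacks. We freely use the localization sequence, homotopy invariance, and the invariance of $K$ under nilpotent thickenings; see \cite[Chapter 5]{CG}.

Let $X$ be a stack of finite type over a smooth variety $Y$, and let $Y'$ be a noetherian $Y$-scheme. For $\gamma\in K(Y')$ and $\alpha\in K(X)$ put
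$$\gamma\cdot\alpha=\sum_i(-1)^i[Tor_i^{\cO_Y}(\gamma,\alpha)]\in K(Y'\times_YX).$$
This commutes with flat pullback and proper pushforward in each argument. For a smooth subvariety $Y'\subset Y$ we write $\alpha|_{Y'}=[\cO_{Y'}]\cdot\alpha$.

\begin{lemma}\label{lem:spec}
Let $Y$ be a smooth variety over a field of characteristic $0$, with a rational point $o$. If $\alpha\in K(X)$ vanishes over a dense open subset of $Y$, then $\alpha|_o=0$.
\end{lemma}

\begin{proof}
Choose a locally closed smooth curve $\Gamma$ through $o$ such that $\Gamma\setminus o$ lies in the open subset and $o$ is a principal divisor on $\Gamma$. Then $\alpha|_\Gamma=i_*\beta$, where $i$ is the inclusion of the fibre over $o$. By the Koszul resolution, $(i_*\beta)|_o=\beta-\beta=0$.
\end{proof}

\subsection{The Hall Product}

Let $S$ be projective. We recall the construction of \cite[Sections 3--4]{Zh}. One has $Coh_n=[Quot_n^\circ/GL_n]$, with universal sheaf $\cE_n$. The stack $Corr_{n,m}$ of extensions $0\to\cE_n\to\cE_{n+m}\to\cE_m\to0$ has a map $p$ to $Coh_n\times Coh_m$ and a proper map $q$ to $Coh_{n+m}$. Let $\mathfrak u$ be the nilradical of the corresponding parabolic subalgebra of $\mathfrak{gl}_{n+m}$. On $Quot_n^\circ\times Quot_m^\circ$ there is a complex of vector bundles
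\begin{equation}\label{eq:cx}
\mathfrak u\otimes\cO\longrightarrow W\xrightarrow{\ \psi\ }V
\end{equation}
representing $\RHom(\cE_m,\cE_n)$. The stack $Corr_{n,m}$ is the quotient of $\psi^{-1}(0)\subset W$ by the parabolic group, and the Hall product is $q_*\psi^!$.

The refined Gysin map $\psi^!$ is defined after any base change. The product therefore has the following properties.
\begin{enumerate}
\item[(H1)] For a smooth variety $Y$ it gives maps $K(Coh_n\times Coh_m\times Y)\to K(Coh_{n+m}\times Y)$. They are $K(Y)$-linear and commute with proper pushforward in $Y$. They refine to maps $K(Z')\to K(Z)$ for closed substacks with $q(p^{-1}Z')\subset Z$.
\item[(H2)] These maps are associative. The proof of \cite[Theorem 4.3]{Zh} applies to all classes on the triple product and is unaffected by $Y$; see also \cite{PS}.
\item[(H3)] Where the two sheaves have disjoint supports, \eqref{eq:cx} is exact, $p$ is an isomorphism and $\psi^!=p^*$.
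\end{enumerate}
The product for a quasi-projective surface is obtained by restriction from a smooth compactification.

Put $T_n(Y)=K(S^n\times Y)[z_1^{\pm1},\dots,z_n^{\pm1}]$, with the concatenation product
$$T_n(Y)\otimes T_m(Y')\to T_{n+m}(Y\times Y').$$
The iterated Hall product $\mu:T_n(Y)\to K(Coh_n\times Y)$ is multiplicative. It takes the degree in $z$ to the weight of the scalar automorphisms. When $Y=S$, we give this factor the index $0$.

The class $[\cE_n]$ is additive in extensions. The projection formula thus gives:
\begin{enumerate}
\item[(H4)] Let $t$ be built by products and $\lambda$-operations from perfect complexes which depend exactly on the universal sheaf, such as $\cE_n$, $H^0(\cE_n)$ or $\RHom(\cE_1,\cE_n)^\vee$. Then $t\cdot\mu(f)=\mu(t'f)$, where $t'$ is obtained by substituting $\sum_iz_i\Delta_{i0}$ for $\cE_n$.
\end{enumerate}

\section{The Formal Shuffle Algebra}\label{sec:sh}

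In this section $S$ is projective. Everything in it remains valid for $S_F$, where $F\supset\Bbbk$ is any field.

\subsection{Shuffle Product of Formal Series}

Symmetric polynomials in $q_1,q_2$ are evaluated in $K(S)$ by $q_1+q_2=[\Omega_S]$ and $q_1q_2=\omega$. Put
$$\epsilon=(1-q_1)(1-q_2),\qquad g(x)=\frac{x}{(1-q_1x)(1-q_2x)}\in\Z[q_1,q_2][[x]].$$
Then
\begin{equation}\label{eq:zeta}
\Delta_{ij}^2=\epsilon\Delta_{ij},\qquad\zeta_{ij}(x)=1-\Delta_{ij}\,g(x)=\Big(1+\frac{x\Delta_{ij}}{(1-x)(1-\omega_ix)}\Big)^{-1}.
\end{equation}
The first equality is the self-intersection formula. The last expression for $\zeta_{ij}$ is from \cite[Section 3]{N1}. It equals the middle one because $(1-x)(1-q_1q_2x)+\epsilon x=(1-q_1x)(1-q_2x)$.

\begin{definition}\label{def:sh}
Let $\hSh_n$ consist of the finite sums of homogeneous $\Sn_n$-invariant series in $K(S^n)[[z_1^{\pm1},\dots,z_n^{\pm1}]]$. The \textbf{formal shuffle algebra} is $\hSh=\bigoplus_n\hSh_n$, with product
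$$R*R'=\sum_{w\in\Sn_{n+m}/\Sn_n\times\Sn_m}w\Big[(R\boxtimes R')\prod_{i\le n<j}\zeta_{ij}\Big(\frac{z_j}{z_i}\Big)\Big].$$
\end{definition}

If $R$ and $R'$ are homogeneous, a monomial of the product determines the total degree of the term taken from $\prod\zeta_{ij}$. Hence every coefficient is a finite sum. The same definition applies with parameters $Y$, and $\sigma(ff')=\sigma(f)*\sigma(f')$.

\subsection{Euler Characteristics of Tautological Classes}

The scheme $Quot_n^\circ$ has a good quotient by $GL_n$, the symmetric power $S^{(n)}$ \cite[Example 4.3.6]{HL}. Since $S^{(n)}$ is projective, derived pushforward defines a map $\chi:K(Coh_n\times Y)\to K(Y)$. The same holds for products of the stacks $Coh_n$.

\begin{lemma}
For $f\in T_n(Y)$ we have
\begin{equation}\label{eq:CT}
\chi(\mu(f))=pr_{Y*}\Big(\text{constant term of }f\prod_{i<j}\zeta_{ij}(z_j/z_i)\Big).
\end{equation}
\end{lemma}

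\begin{proof}
Let $\mathcal F$ be a coherent sheaf on $Coh_{n-1}\times Coh_1\times Y$. Then $\psi^![\mathcal F]$ is represented by the Koszul complex $\mathcal F\otimes\operatorname{Sym}W^\vee\otimes\wedge^\bullet V^\vee$. The cohomology of the unipotent radical is computed by the Chevalley--Eilenberg complex, which adds a factor $\wedge^\bullet\mathfrak u^\vee$.

The scalars of $Coh_1$ act with weight $1$ on $W^\vee$, $V^\vee$ and $\mathfrak u^\vee$. So the weight zero part of the total complex is a bounded complex of coherent sheaves on $Quot_{n-1}^\circ\times Quot_1^\circ\times Y$. By \eqref{eq:cx},
$$\chi(q_*\psi^![\mathcal F])=\chi\big([\mathcal F]\cdot\wedge^\bullet\RHom(\cE_1,\cE_{n-1})^\vee\big),$$
where only finitely many exterior powers contribute. The substitution in (H4) turns $\RHom(\cE_1,\cE_{n-1})^\vee$ into $\sum_{i<n}(z_n/z_i)\Delta_{in}$. The lemma follows by induction on $n$.
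\end{proof}

\begin{proposition}\label{prop:htau}
There is a linear map $\htau:K(Coh_n)\to K(S^n)[[z_1^{\pm1},\dots,z_n^{\pm1}]]$ with $\htau\mu=\sigma$.
\end{proposition}

\begin{proof}
By the Adams--Riemann--Roch theorem \cite[Chapter V]{FL}, the Adams operation $\Psi^a$ satisfies $\Psi^a(\Delta_{i0})=\theta^a\Delta_{i0}$, where $\theta^a\in K(S)$ has rank $a^2$. For $1\le a\le n$ the class $\theta^a$ is invertible, and we put $p_a=\Psi^a(\cE_n)/\theta^a$ on $Coh_n\times S$. Define $p_a$ for all other $a\in\Z$ by the recursion
$$\sum_{j=0}^n(-1)^j[\wedge^jH^0(\cE_n)]\,p_{a-j}=0.$$
The substitution in (H4) turns $p_a$ into $\sum_jz_j^a\Delta_{j0}$ for every $a$.

Now take $Y=S^n$, with factors indexed by $1',\dots,n'$. For a nonempty set $I\subset\{1,\dots,n\}$, let $\Delta_{I'}$ be the class of the diagonal on which the coordinates $i'$, $i\in I$, agree. Let $p_a^I$ be the class $p_a$ placed on one of these factors. For $\mathbf a\in\Z^n$ put $a_I=\sum_{i\in I}a_i$ and
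$$t_{\mathbf a}=\sum_{\nu}\prod_{I\in\nu}(-1)^{|I|-1}(|I|-1)!\,\Delta_{I'}\,p^I_{a_I},$$
where $\nu$ runs over the set partitions of $\{1,\dots,n\}$.

After the substitution, $\prod_I\Delta_{I'}p^I_{a_I}$ becomes the sum of $\prod_iz_{w(i)}^{a_i}\Delta_{w(i),i'}$ over all self-maps $w$ of $\{1,\dots,n\}$ that are constant on the blocks of $\nu$. By M\"obius inversion, $t_{\mathbf a}$ becomes the same sum over $w\in\Sn_n$. Define
$$\htau(\alpha)=\sum_{\mathbf a\in\Z^n}\chi(t_{\mathbf a}\cdot\alpha)\,z^{-\mathbf a}.$$
By \eqref{eq:CT}, $\chi(t_{\mathbf a}\cdot\mu(f))$ is the coefficient of $z^{-\mathbf a}$ in $\sigma(f)$.
\end{proof}

\subsection{Iterated Commutators}

\begin{definition}\label{def:P}
Define $P_{k,d}\in T_k(S)$ by
$$P_{1,d}=z_1^d\Delta_{10},\qquad P_{k,d}=\frac{[z^a,P_{k-1,d-a}]}{d-ka},$$
where $z^a\in T_1$ and $a$ is the integer with $1\le d-ka\le k$. For any sequence $\bv$ put $P_\bv=P_{v_1}\cdots P_{v_\ell}\in T_n(S^\ell)$, and
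$$P_\bv(\gamma)=pr_{S^n*}(\gamma P_\bv)\in T_n\qquad\text{for }\gamma\in K(S^\ell).$$
The map $P:B_n\to T_n$ is the sum of these maps over the non-decreasing sequences.
\end{definition}

Note that $P_\bv(\gamma)$ is a linear combination of terms $z^{\mathbf a}pr^*\gamma$, for coordinate projections $pr:S^n\to S^\ell$, with coefficients independent of $S$ and $\gamma$. This formula defines $P$ for quasi-projective surfaces too.

Let $\phi$ be a homogeneous symmetric series in $k-1$ variables with coefficients in $\Lambda[q_1,q_2]^{\Sn_2}$. On the diagonal $\prod_{j\ne i}\Delta_{j0}$ every $\Delta_{ij}$ can be replaced by $\Delta_{i0}$. Hence \eqref{eq:zeta} gives
\begin{equation}\label{eq:comm}
[z^a,\Delta_{10}\cdots\Delta_{k-1,0}\,\phi]=\Delta_{10}\cdots\Delta_{k0}\,\partial_a\phi
\end{equation}
for the shuffle product, where
\begin{equation}\label{eq:partial}
\partial_a\phi=\sum_{i=1}^kz_i^a\,\phi(z_{\hat\imath})\,\frac{\prod_{j\ne i}\big(1-\epsilon g(z_j/z_i)\big)-\prod_{j\ne i}\big(1-\epsilon g(z_i/z_j)\big)}{\epsilon}.
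\end{equation}
Here $z_{\hat\imath}$ omits $z_i$, and the division takes place in $\Lambda[q_1,q_2]$. Thus $\sigma(P_{k,d})=\Delta_{10}\cdots\Delta_{k0}\,\phi_{k,d}$, where
$$\phi_{1,d}=z_1^d,\qquad\phi_{k,d}=\partial_a\phi_{k-1,d-a}/(d-ka).$$

\begin{lemma}\label{lem:delta}
At $q_1=q_2=1$ we have $\phi_{k,d}=(k-1)!\,\delta_{k,d}$, where $\delta_{k,d}$ is the sum of all Laurent monomials of degree $d$ in $z_1,\dots,z_k$.
\end{lemma}

\begin{proof}
The fraction in \eqref{eq:partial} specializes to $\sum_{j\ne i}\sum_{m\in\Z}m(z_i/z_j)^m$. So the coefficient in $\partial_a\delta_{k-1,d-a}$ of a monomial $z^{\mathbf b}$ of degree $d$ is
$$(k-1)\sum_i(b_i-a)=(k-1)(d-ka).\qedhere$$
\end{proof}

A \textbf{weighted partition} is a set partition $\nu$ of $\{1,\dots,n\}$ with an integer $d_I$ attached to each block $I$. The series $\delta_\nu=\prod_I\delta_{|I|,d_I}(z_I)$ is the sum of $z^{\mathbf b}$ over the lattice points of the affine subspace
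$$\Big\{\sum_{i\in I}b_i=d_I\ \text{ for all }I\in\nu\Big\}.$$
Among finitely many such subspaces, one of maximal dimension has a lattice point outside all the others. Hence the $\delta_\nu$ are linearly independent, with coefficients in any abelian group.

A sequence $\bv$ gives a weighted partition $\nu(\bv)$ into consecutive blocks $I_1,\dots,I_\ell$, and a diagonal embedding $\iota_\bv:S^\ell\to S^n$. Multiplicativity of $\sigma$ gives
\begin{equation}\label{eq:sigmaP}
\sigma(P_\bv(\gamma))=\sum_{w\in\Sn_n/\prod\Sn_{k_i}}w\Big[\iota_{\bv*}\gamma\cdot\prod_i\phi_{v_i}(z_{I_i})\cdot\prod\zeta_{ab}(z_b/z_a)\Big],
\end{equation}
where the last product is over the pairs $a<b$ lying in different blocks.

\begin{proposition}\label{prop:inj}
The map $\sigma P:B_n\to\hSh_n$ is injective.
\end{proposition}

\begin{proof}
Let $\mathfrak m\subset K(S^n)$ be the ideal of classes of rank zero; it is nilpotent. Suppose that $\sigma P(\gamma)=0$ and that all $\iota_{\bv*}\gamma_\bv$ lie in $\mathfrak m^r$. Modulo $\mathfrak m^{r+1}$ we may replace $\zeta$ by $1$ and $\phi_{k,d}$ by $(k-1)!\,\delta_{k,d}$ in \eqref{eq:sigmaP}. The coefficient of $\delta_{\nu(\bv)}$ in $\sigma P(\gamma)$ is then
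$$|\Aut\bv|\prod_i(k_i-1)!\ \iota_{\bv*}\gamma_\bv.$$
So all $\iota_{\bv*}\gamma_\bv$ lie in $\mathfrak m^{r+1}$, and by induction they vanish. Finally $\iota_{\bv*}$ is injective, since $\iota_\bv$ is a section of a proper projection.
\end{proof}

\section{Punctual Sheaves and Generators}\label{sec:punctual}

The surface $S$ remains projective until Theorem \ref{thm:basis}.

\subsection{Commutators with Supports}

Let $M_\bv\subset Coh_n\times S^\ell$ be the closed substack of tuples $(\mathcal F,c_1,\dots,c_\ell)$ such that $\mathcal F$ has support cycle $\sum k_ic_i$. Where the $c_i$ are distinct, direct sum identifies $M_\bv$ with $\prod_iM_{v_i}$.

\begin{lemma}\label{lem:lift}
There are classes $\cP_\bv\in K(M_\bv)$ of weight $\sum d_i$ such that
\begin{enumerate}
\item the image of $\cP_\bv$ in $K(Coh_n\times S^\ell)$ is $\mu(P_\bv)$;
\item $\cP_\bv=\cP_{v_1}\boxtimes\dots\boxtimes\cP_{v_\ell}$ where the $c_i$ are distinct.
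\end{enumerate}
\end{lemma}

\begin{proof}
Take $\cP_{1,d}=z^d$. Given $\cP_{k-1,d-a}$, its two products with $\cP_{1,a}$ are classes on $M_{((1,a),(k-1,d-a))}$ by (H1). They agree where $c_1\ne c_2$, by (H3). So their difference comes from a class of weight $d$ on the closed substack $\{c_1=c_2\}=M_{(k,d)}$. Choose such a class and divide it by $d-ka$ to obtain $\cP_{k,d}$. Property (1) follows by forgetting $c_1$. For general $\bv$, take the product of the $\cP_{v_i}$ with supports.
\end{proof}

Let $F\supset\Bbbk$ be a field. We extend scalars to $F$ without changing notation. For $s\in S(F)$, let $N_n=N_n(s)$ be the stack of length $n$ sheaves supported at $s$. Put
$$\cP_\bv(s)=\cP_\bv|_{(s,\dots,s)}\in K(N_n).$$
By Lemmas \ref{lem:spec} and \ref{lem:lift}(2), this class does not depend on the order of $\bv$.

More generally, suppose the coordinates of $c\in S^\ell(F)$ take distinct values $s_1,\dots,s_r$, and split $\bv$ accordingly into subsequences $\bv_1,\dots,\bv_r$. Near $c$ we have $M_\bv=\prod_jM_{\bv_j}$, and the same two lemmas give
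\begin{equation}\label{eq:factor}
\cP_\bv|_c=\cP_{\bv_1}(s_1)\boxtimes\dots\boxtimes\cP_{\bv_r}(s_r).
\end{equation}

\subsection{Stratification by Jordan Type}

Choose \'etale coordinates $x,y$ centred at $s$. They identify $N_n$ with the stack of pairs $(\mathsf x,\mathsf y)$ of commuting nilpotent matrices. For a partition $\lambda$ of $n$, let $N^\lambda$ be the stratum where $\mathsf y$ has Jordan type $\lambda$. The union $N^{\le\lambda}$, taken in the dominance order, is closed, and $N^{(n)}$ is open.

Suppose $\lambda$ has $\ell$ parts, of which $m_k$ are equal to $k$. Let $\mathfrak z$ be the centralizer algebra of the Jordan matrix, and $\mathfrak r$ its radical. Then $\mathfrak z=\mathfrak l\oplus\mathfrak r$, where $\mathfrak l=\prod_k\mathfrak{gl}_{m_k}$. An element of $\mathfrak z$ with image $(\xi_k)\in\mathfrak l$ has characteristic polynomial $\prod_k\det(t-\xi_k)^k$. Put $L=\prod_kGL_{m_k}$, and let $\mathcal N\subset\mathfrak l$ be the nilpotent cone. The projection
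$$\rho:[\mathfrak z/\mathfrak z^\times]\to[\mathfrak l/L]$$
is smooth, and $N^\lambda=\rho^{-1}[\mathcal N/L]$. Since $\mathfrak r$ and $\mathfrak z^\times/L$ are affine spaces, $\rho^*:K^L(\mathcal N)\to K(N^\lambda)$ is an isomorphism. In particular $K(N^{(n)})=\Lambda[z^{\pm1}]$.

Let $\pi:\widetilde{\mathcal N}\to\mathcal N$ be the Springer resolution. The group $K^L(\widetilde{\mathcal N})$ is spanned by the line bundles $z^{\mathbf d}$, $\mathbf d\in\Z^\ell$.

\begin{lemma}\label{lem:strata}
\begin{enumerate}
\item The classes $\rho^*\pi_*z^{\mathbf d}$ span $K(N^\lambda)$.
\item For every quotient stack $X$, the exterior product $K(N_n)\otimes K(X)\to K(N_n\times X)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every nilpotent orbit closure in $\mathfrak l$ is resolved by $L\times_Q\mathfrak n_Q$ for a parabolic subgroup $Q$, and this resolution is an isomorphism over the orbit. For a Borel subgroup $H\subset Q$, the subvariety $L\times_H\mathfrak n_Q\subset\widetilde{\mathcal N}$ is a flag bundle over $L\times_Q\mathfrak n_Q$. So every equivariant class on the orbit extends to a class on its closure which comes from $\widetilde{\mathcal N}$. By induction on orbits, $\pi_*$ is surjective.

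(2) Stratify each $N^\lambda$ by the orbits in $\mathcal N$. Every stratum is the quotient of an affine space by an affine action of a group $G$, which is an extension of a product of general linear groups by a unipotent group. The Grothendieck group of its product with $X$ is $Rep(G)\otimes K(X)$. Now use the localization sequence.
\end{proof}

\begin{proposition}\label{prop:local}
The classes $\cP_\bv(s)$ span $K(N_n)$.
\end{proposition}

\begin{proof}
The restriction of $\cP_{k,d}(s)$ to $N^{(k)}$ is $u_{k,d}z^d$ for some $u_{k,d}\in\Lambda$.

\step{1} Let $\lambda$ be the partition with parts $k_1,\dots,k_\ell$. We claim that $\cP_\bv(s)$ comes from a class on $N^{\le\lambda}$ whose restriction to $N^\lambda$ is
\begin{equation}\label{eq:leading}
u_{v_1}\cdots u_{v_\ell}\ \rho^*\pi_*z^{\mathbf d}.
\end{equation}

We move the $\ell$ points apart along the curve $C=\{y=0\}$, which we take smooth and connected. Let $Y\subset C^\ell$ be the open neighbourhood of $o=(s,\dots,s)$ on which $x(c_i)=x(c_j)$ implies $c_i=c_j$. Let $Y^\circ\subset Y$ be the locus of distinct points. Over $Y$, the \'etale map $(x,y)$ identifies the formal neighbourhood of $\{c_1,\dots,c_\ell\}$ with that of its image. So, up to nilpotents, $M=M_\bv|_Y$ is the stack of triples $(c,\mathsf x,\mathsf y)$ with
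$$[\mathsf x,\mathsf y]=0,\qquad\mathsf y\text{ nilpotent},\qquad\det(t-\mathsf x)=\prod_i(t-x(c_i))^{k_i}.$$

Define $M^\lambda\subset M^{\le\lambda}\subset M$ by the Jordan type of $\mathsf y$. Over $Y^\circ$ the matrix $\mathsf y$ is a direct sum of nilpotent matrices of sizes $k_i$, so $M^{\le\lambda}=M$ there. Extend $\cP_\bv|_{Y^\circ}$ to a class $\alpha$ on $M^{\le\lambda}$. By Lemma \ref{lem:spec}, $\cP_\bv(s)$ is the image of $\alpha|_o\in K(N^{\le\lambda})$.

\step{2} We compute $\alpha|_o$ on $N^\lambda$. The map $\rho$ induces a smooth map from $M^\lambda$ to
$$M'=\Big\{(c,\xi)\in Y\times[\mathfrak l/L]:\ \prod_k\det(t-\xi_k)^k=\prod_i(t-x(c_i))^{k_i}\Big\}.$$
Index the diagonal entries of $\mathfrak{gl}_{m_k}$ by the $i$ with $k_i=k$. Let $H\subset L$ be the upper triangular subgroup, with Lie algebra $\mathfrak b$. Put
$$M''=\{(c,\xi)\in Y\times[\mathfrak b/H]:\ \xi_{ii}=x(c_i)\text{ for all }i\}.$$
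This stack is smooth over $Y$ and has a proper map $\pi''$ to $M'$. Over $o$, the map $\pi''$ is the Springer resolution. Over $Y^\circ$ it is an isomorphism up to nilpotents: $\xi$ has only $\ell$ eigenvalues, so those of $\xi_k$ must be the $x(c_i)$ with $k_i=k$.

Over $Y^\circ$, the matrix $\mathsf y$ has type $\lambda$ exactly when each of its $\ell$ summands is a single Jordan block. Thus $M^\lambda$ agrees there with $\prod_i(C\times N^{(k_i)})$. We have $K(C\times N^{(k)})=K(C)[z^{\pm1}]$, and $\cP_{k,d}|_C$ restricts to $z^d$ times a class of rank $u_{k,d}$. By Lemma \ref{lem:lift}(2),
$$\alpha=u_{v_1}\cdots u_{v_\ell}\ \rho^*\pi''_*z^{\mathbf d}$$
on $M^\lambda$ over a dense open subset of $Y$. Lemma \ref{lem:spec} now gives \eqref{eq:leading}.

\step{3} We prove by induction on $n$ that every $u_{n,d}$ is a unit. The proposition then follows from \eqref{eq:leading} and Lemma \ref{lem:strata}(1), by induction on $\lambda$.

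Assume that $u_{k,d}$ is a unit for all $k<n$. The same induction on $\lambda$ shows that every class vanishing on $N^{(n)}$ is a combination of the $\cP_\bv(s)$ with $\ell\ge2$. Choose $\beta\in K(N_n)$ restricting to $z^d$ on $N^{(n)}$. Then
$$\cP_{n,d}(s)=u_{n,d}\,\beta+\sum_{\ell\ge2}b_\bv\cP_\bv(s),\qquad b_\bv\in\Lambda.$$
Push this equality forward to $Coh_n$, apply $\htau$, and take the Euler characteristic on $S^n$ of each coefficient. The class $\cP_\bv(s)$ pushes forward to $\mu P_\bv([\cO_o])$. By \eqref{eq:sigmaP} and Lemma \ref{lem:delta}, the left side becomes $(n-1)!\,\delta_{n,d}$. The sum on the right becomes a finite combination of series $\delta_\nu$ with at least two blocks. Take a monomial of degree $d$ which occurs in none of these. Its coefficient shows that $u_{n,d}$ divides $(n-1)!$ in $\Lambda$.
\end{proof}

\subsection{From Points to the Surface}

Map $S^\ell$ to $S^{(n)}$ by $c\mapsto\sum k_ic_i$. This map is finite. For a noetherian scheme $Z$ over $S^{(n)}$ define
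$$\Phi_Z:\bigoplus_\bv K(Z\times_{S^{(n)}}S^\ell)^{\Aut\bv}\to K(Z\times_{S^{(n)}}Coh_n),$$
where $\bv$ is non-decreasing, by sending $\gamma$ to the pushforward of $\gamma\cdot\cP_\bv$. These maps commute with flat pullback and finite pushforward in $Z$. For $Z=S^{(n)}$ we have $\Phi_Z=\mu P$.

\begin{proposition}\label{prop:span}
$\Phi_Z$ is surjective for every closed subset $Z\subset S^{(n)}$.
\end{proposition}

\begin{proof}
Let $\eta$ be the generic point of a component of $Z$, and let $F$ be the residue field of a point of $S^n$ above $\eta$. The extension $F/\Bbbk(\eta)$ is Galois, of degree dividing $n!$. Over $F$ the cycle $\eta$ is $\sum n_js_j$, with distinct $s_j\in S(F)$, and the fibre of $Coh_n$ is $\prod_jN_{n_j}(s_j)$ up to nilpotents.

By Lemma \ref{lem:strata}(2) and Proposition \ref{prop:local}, the classes \eqref{eq:factor} span the Grothendieck group of this fibre. Each of them arises from a non-decreasing $\bv$, and depends only on the $\Aut\bv$-orbit of $c$. Hence $\Phi_{\operatorname{Spec}F}$ is surjective. Pullback from $\eta$ to $\operatorname{Spec}F$, followed by pushforward, is multiplication by a unit of $\Lambda$. So $\Phi_\eta$ is surjective.

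Invariant classes over $\eta$ extend to invariant classes over $Z$, by averaging. Therefore, modulo the image of $\Phi_Z$, every class vanishes over a neighbourhood of $\eta$, and so comes from a smaller closed subset. We conclude by noetherian induction.
\end{proof}

\begin{theorem}\label{thm:basis}
For every quasi-projective $S$, the map $\mu P:B_n\to K(Coh_n)$ is bijective.
\end{theorem}

\begin{proof}
For projective $S$ it is surjective by Proposition \ref{prop:span}. It is injective because $\htau\mu P=\sigma P$ is injective.

In general, choose a smooth compactification $\overline S$. Restriction from $\overline S$ to $S$ is surjective on $B_n$ and on $K(Coh_n)$, and commutes with $\mu P$. This gives surjectivity. Suppose $\mu P(\gamma)=0$, and lift $\gamma$ to $\overline\gamma$. Then $\mu P(\overline\gamma)$ is supported over $Z=\overline S{}^{(n)}\setminus S^{(n)}$. By Proposition \ref{prop:span} it equals $\mu P(\gamma')$ for some $\gamma'$ restricting to zero on $S$. The projective case gives $\overline\gamma=\gamma'$, so $\gamma=0$.
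\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $\mu P$ is bijective and $\htau\mu P$ is injective, $\htau$ is injective. Since $\mu$ is surjective and $\htau\mu=\sigma$, its image is $\sigma(T_n)$. It is multiplicative because $\mu$ and $\sigma$ are.
\end{proof}

\section{Defining Relations}\label{sec:rel}

\subsection{Verification of the Relations}

We use the rational functions
$$\wp(x)=\frac{x}{(1-x)^2},\qquad\wp'(x)=x\frac{d\wp}{dx}=\frac{x(1+x)}{(1-x)^3}.$$
Under $x\mapsto1/x$ the first is even and the second is odd. If $x_1x_2x_3=1$, comparison of numerators shows that
\begin{equation}\label{eq:wp}
\frac{(1-x/x_1)(1-x/x_2)(1-x/x_3)}{(1-x)^3}=1+A\wp(x)+A'\wp'(x)
\end{equation}
for some constants $A,A'$. Setting $x=x_i$ gives the addition formula
$$\det\big(1,\wp(x_i),\wp'(x_i)\big)_{i=1,2,3}=0.$$

\begin{lemma}\label{lem:serre}
$\partial_0\partial_1z^{-1}=0$.
\end{lemma}

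\begin{proof}
The coefficients are polynomials in $q_1,q_2$, so we may take complex numbers with $0<|q_i|<1$. All the series then converge absolutely on $|z_1|=|z_2|=|z_3|=1$. It is therefore enough to prove the identity for rational functions.

The function $\epsilon^2\partial_0\partial_1z^{-1}$ is the commutator $[z^0,[z,z^{-1}]]$ for the scalar shuffle product with kernel
$$1-\epsilon g(x)=\frac{(1-x)(1-q_1q_2x)}{(1-q_1x)(1-q_2x)}.$$
Multiplying the kernel by a function invariant under $x\mapsto1/x$ multiplies this commutator by an overall factor. So we may replace the kernel by \eqref{eq:wp}, with zeros $q_1$, $q_2$ and $(q_1q_2)^{-1}$. Now put $x_1=z_3/z_2$, $x_2=z_1/z_3$, $x_3=z_2/z_1$. Since $(x^{-1}-x)\wp'=1+4\wp$, the commutator equals
$$4A'^2\det\big(1+4\wp(x_i),\ 1+A\wp(x_i),\ \wp'(x_i)\big)_{i=1,2,3}.$$
It vanishes by the addition formula.
\end{proof}

Let $\pi_i$ be pullback along the self-map of $S^n$ which replaces the $i$-th coordinate by the $(i+1)$-th. The elements $f$ in \eqref{R1} are exactly those of the form $f'-\pi_if'$.

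\begin{proposition}\label{prop:hold}
$\mu(J_n)=0$.
\end{proposition}

\begin{proof}
Every relation lifts to a compactification, so we may assume $S$ projective. By Theorem \ref{thm:A} it suffices to prove $\sigma(J_n)=0$.

Each relation involves two or three consecutive positions. The product of those $\zeta_{ab}$ with an index outside these positions is invariant under permutations of the positions. Its coefficients with respect to the other variables are Laurent polynomials. So we may assume $n=2$ or $n=3$, with a parameter $Y$.

For \eqref{R1} we have $(f-s_1f)\zeta_{12}=f-s_1f$. The element \eqref{R2}, multiplied by $\zeta_{12}(z_2/z_1)$, equals
$$h\,(z_2-\omega_2z_1)(z_1-\omega_1z_2)(z_1-z_2)$$
by \eqref{eq:zeta}. Both results are antisymmetric, so their symmetrizations vanish. Finally, \eqref{R3} is $h\cdot[[z,z^{-1}],z^0]$ with $h$ symmetric. It is killed by $\sigma$, by \eqref{eq:comm} and Lemma \ref{lem:serre}.
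\end{proof}

\subsection{A Current Lie Algebra}

Let $R$ be a commutative $\Lambda$-algebra with unit. Let $\mathfrak w_R=\bigoplus_{v\in\Z_{>0}\times\Z}w_v(R)$ be the Lie algebra with one copy of $R$ for each $v$ and bracket
$$[w_v(r),w_{v'}(r')]=\det(v,v')\,w_{v+v'}(rr').$$
Let $\mathfrak g$ be the Lie algebra generated by elements $e_a(r)$, $a\in\Z$, linear in $r\in R$, with relations
\begin{gather}
[e_a(r),e_b(r')]=[e_a(1),e_b(rr')],\label{L1}\\
\sum_{j=0}^3(-1)^j\binom3j[e_{a+3-j}(r),e_{b+j}(r')]=0,\label{L2}\\
\sum_{\{i,j,k\}=\{1,2,3\}}\big[[e_{a_i+1}(r_i),e_{a_j-1}(r_j)],e_{a_k}(r_k)\big]=0.\label{L3}
\end{gather}
The last sum has six terms. There is a homomorphism $\mathfrak g\to\mathfrak w_R$ with $e_a(r)\mapsto w_{(1,a)}(r)$.

\begin{lemma}\label{lem:lie}
This homomorphism is bijective in bidegree $V=(n,d)$ whenever $n!$ is invertible in $\Lambda$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. By induction, we identify $\mathfrak g$ with $\mathfrak w_R$ in lengths less than $n$. Put
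$$c(v;r,r')=[w_v(r),w_{V-v}(r')]\in\mathfrak g_V,\qquad f(a;r,r')=c((1,a);r,r').$$
The values of $f$ span $\mathfrak g_V$. It suffices to show that $f(a;r,r')=(d-na)\,\xi(rr')$ for a linear map $\xi:R\to\mathfrak g_V$, because $\xi(r)$ must then map to $w_V(r)$.

For $n=2$, relations \eqref{L1} and \eqref{L2} say that $f$ depends only on $a$ and $rr'$, and is a polynomial of degree at most $2$ in $d-2a$. It is odd in $d-2a$, by antisymmetry, which proves this case. Assume $n\ge3$.

\step{1} For $u+v+w=V$, the Jacobi identity reads
\begin{equation}\label{eq:jac}
\det(v,w)\,c(u;r,r'r'')+\det(w,u)\,c(v;r',r''r)+\det(u,v)\,c(w;r'',rr')=0.
\end{equation}
For $u=(1,a)$ and $v=(1,b)$ it becomes
\begin{multline}\label{eq:jac2}
(a+(n-1)b-d)f(a;r,r'r'')-((n-1)a+b-d)f(b;r',r''r)\\
=(b-a)\,c((n-2,d-a-b);r'',rr').
\end{multline}
Let $A$ and $B$ be the shifts of $a$ and $b$ by $1$. As in the proof of Dong's lemma, apply $(B-1)(A-1)^2(A-B)^2$. This kills the second term and the right side, and leaves $(n-1)(A-1)^4f=0$. So $f$ is a polynomial in $a$ of degree at most $3$.

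Setting $b=a$ and $r'=1$ in \eqref{eq:jac2} gives
$$(na-d)\big(f(a;r,r'')-f(a;1,rr'')\big)=0\qquad\text{for all }a.$$
Since $4!$ and $n$ are invertible, the second factor is the zero polynomial. So $f(a;r,r')$ depends only on $a$ and $rr'$. Fix $r$ and write
$$f(a)=f(a;1,r)=f_0+f_1a+f_2a^2+f_3a^3.$$

\step{2} Let $n=3$. Relation \eqref{L3} says that $4(f(a_1)+f(a_2)+f(a_3))=0$ whenever $a_1+a_2+a_3=d$. Hence $f(a+1)-f(a)$ is constant, and then $3f_0+df_1=0$, as required.

\step{3} Let $n\ge4$. From now on we use the Jacobi identity with ring elements $(1,1,r)$. The left side of \eqref{eq:jac2} equals $(a-b)(\alpha(t)+\beta(t)ab)$, where $t=a+b$, $\alpha$ is a polynomial, and
$$\beta(t)=(n-2)f_2+((n-3)t+d)f_3.$$
Fix $t$, and compare $a-b=1,3$ if $t$ is odd, or $a-b=2,4$ if $t$ is even. This gives $\beta(t)=0$ for all $t$. Hence $f_3=f_2=0$, and $f(a)=\varphi(1,a)$ for a linear map $\varphi:\Z^2\to\mathfrak g_V$. It remains to prove $\varphi(V)=0$.

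Recall the identity $\det(v,w)u+\det(w,u)v+\det(u,v)w=0$. Together with \eqref{eq:jac2} for $b-a\in\{1,2\}$, it gives $c(w;r,1)=\varphi(w)$ for all $w=(n-2,y)$. By antisymmetry,
$$c(v;1,r)=\varphi(v)-\varphi(V)\qquad\text{for all }v=(2,b).$$
Now take $u=(1,a)$, $v=(2,b)$ and $w=(n-3,y)$ in \eqref{eq:jac}. We obtain
$$\det(w,u)\,\varphi(V)=\det(u,V-w)\big(c(w;r,1)-\varphi(w)\big).$$
For fixed $w$ both sides are linear in $u$, so the equality holds for all $u\in\Z^2$. Taking $u=V-w$ gives $\det(w,V)\varphi(V)=0$. Two consecutive values of $y$ then give $n\varphi(V)=0$.
\end{proof}

\subsection{Completeness of the Relations}

\begin{proposition}\label{prop:complete}
$T_n=P(B_n)+J_n$.
\end{proposition}

\begin{proof}
Let $E$ be a functor from finite sets to $\Lambda$-modules, for example $I\mapsto K(S^I)$ with its pullback maps. Put $T_n^E=E(\{1,\dots,n\})[z_1^{\pm1},\dots,z_n^{\pm1}]$. The operators $s_i$ and $\pi_i$, and the map $P:B_n^E\to T_n^E$, make sense for every $E$. Let $J_n^E$ be spanned by the elements $(1-s_i)(1-\pi_i)f$, the elements $h(z_i-z_{i+1})^3$ with $h=s_ih$, and the elements \eqref{R3}. We claim that
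\begin{equation}\label{eq:E}
T_n^E=P(B_n^E)+J_n^E.
\end{equation}

First let $E(I)=R^{\otimes I}$. The three families of relations are then \eqref{L1}--\eqref{L3}, so $T_n^E/J_n^E$ is the length $n$ part of the enveloping algebra of $\mathfrak g$. By Lemma \ref{lem:lie}, $P_v(r)$ represents $w_v(r)$, and these elements span $\mathfrak g$ in lengths at most $n$. Thus \eqref{eq:E} is the spanning half of the Poincar\'e--Birkhoff--Witt theorem.

For $R=\Lambda[t_1,\dots,t_n]$, the multilinear part of $R^{\otimes I}$ is a natural direct summand, and it is free on the maps $\{1,\dots,n\}\to I$. So for any $E$, every element of $E(\{1,\dots,n\})$ is the image of $t_1\otimes\dots\otimes t_n$ under a natural transformation. This proves \eqref{eq:E} in general.

Apply \eqref{eq:E} to $E(I)=\mathfrak m^r\subset K(S^I)$, where $\mathfrak m$ is the ideal of classes of rank zero. The factor multiplying $h$ in \eqref{R2} is congruent to $-(z_i-z_{i+1})^3$ modulo $\mathfrak m$. Hence
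$$\mathfrak m^rT_n\subset P(B_n)+J_n+\mathfrak m^{r+1}T_n\qquad(r\ge0).$$
The proposition follows because $\mathfrak m$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:hold} we have maps $B_n\to T_n/J_n\to K(Coh_n)$. The first is surjective by Proposition \ref{prop:complete}, and the composite is bijective by Theorem \ref{thm:basis}. So both maps are bijective.
\end{proof}

\section{The Shuffle Algebra of Rational Functions}\label{sec:tau}

Let $S$ be projective and $\Lambda=\Q$. By \eqref{eq:zeta}, $\zeta_{ij}$ is the expansion of a rational function. Let $\sigma^{rat}(f)\in K(S^n)\otimes\Q(z_1,\dots,z_n)$ be defined like $\sigma(f)$, using this rational function. The shuffle kernel of \cite{Zh} is $\zeta_{ij}(x)/((1-x)(1-x^{-1}))$. The proof of \cite[Theorem 5.3]{Zh}, which is not restricted to exterior products, gives
$$\tau\mu(f)=\frac{\sigma^{rat}(f)}{\prod_{i\ne j}(1-z_i/z_j)}.$$
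Up to this denominator, $\tau$ is therefore obtained from $\htau$ by summing the series.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Formulas \eqref{eq:comm}--\eqref{eq:sigmaP} also hold for rational functions.

\step{1} We now have the additional identity
$$g(x)-g(x^{-1})=(1-q_1q_2)(x-x^{-1})\,g(x)\,g(x^{-1}).$$
So each $\partial_a$ produces a factor $1-q_1q_2$. Thus $\phi_{k,d}$ is $(1-q_1q_2)^{k-1}$ times a polynomial in $q_1+q_2$, $q_1q_2$, $z_i^{\pm1}$ and $g(z_i/z_j)$. Let $r_{k,d}\in\Q(z_1,\dots,z_k)$ be the value of the latter at $q_1=q_2=1$. Then $r_{1,d}=z_1^d$ and
\begin{equation}\label{eq:r}
r_{k,d}=\frac1{d-ka}\sum_iz_i^a\,r_{k-1,d-a}(z_{\hat\imath})\sum_{j\ne i}\wp'(z_j/z_i).
\end{equation}
Since $(1-\omega)^3=0$ in $K(S)$, only $k\le3$ matters.

\step{2} We find the poles. Put $z_i=e^{t_i}$ and $t_{ij}=t_i-t_j$. Then $\wp'(z_j/z_i)=2t_{ij}^{-3}+O(t_{ij})$, and \eqref{eq:r} gives
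$$r_{2,d}=e^{d(t_1+t_2)/2}\big(-2t_{12}^{-2}+O(1)\big).$$
The function $r_{3,d}$ has poles of order at most $3$ along $z_i=z_j$. It is symmetric, so this order is even, and hence at most $2$.

Expand $r_{3,d}$ at the origin of the plane $t_1+t_2+t_3=0$. By \eqref{eq:r}, all terms have degree at least $-5$. The part of degree $-5$ is a symmetric linear form divided by $(t_{12}t_{13}t_{23})^2$, so it vanishes. The part of degree $-4$ is
$$2\sum_{\text{cyclic}}t_1\,t_{23}^{-2}\big(t_{12}^{-3}+t_{13}^{-3}\big),$$
and its value at $(1,0,-1)$ is $9/2$. Thus, for $k\le3$,
$$r_{k,d}(xe^{\varepsilon t_1},\dots,xe^{\varepsilon t_k})=\varepsilon^{-2(k-1)}\big(x^d\kappa_k(t)+O(\varepsilon)\big),$$
with $\kappa_k\ne0$ independent of $d$.

\step{3} We claim that the functions $r_\nu=\prod_{I\in\nu}r_{|I|,d_I}(z_I)$, for weighted partitions with blocks of size at most $3$, are linearly independent over $\Q$.

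In a nontrivial linear relation, choose an occurring set partition $\nu$ with the least number $|\nu|$ of blocks. Substitute $z_i=x_Ie^{\varepsilon t_i}$ for $i\in I\in\nu$. By Step 2, a term with set partition $\nu'$ has a pole in $\varepsilon$ of order at most $2(n-|\nu\wedge\nu'|)$, where $\nu\wedge\nu'$ is the common refinement. This bound reaches $2(n-|\nu|)$ only if $\nu$ refines $\nu'$, and then $\nu'=\nu$ by minimality. The leading coefficients of the terms with set partition $\nu$ are $\prod_Ix_I^{d_I}\kappa_{|I|}(t_I)$. They are linearly independent, which is a contradiction.

\step{4} Put $\gamma'_\bv=\gamma_\bv\prod_i(1-\omega_i)^{k_i-1}$. This class is $\Aut\bv$-invariant. By Step 1 and \eqref{eq:sigmaP}, $\sigma^{rat}P(\gamma)$ is a sum of terms $w[\iota_{\bv*}\gamma'_\bv\cdot\Theta_\bv]$, where $\Theta_\bv\equiv r_{\nu(\bv)}$ modulo $\mathfrak m$. Repeat the proof of Proposition \ref{prop:inj}, with $r_\nu$ in place of $\delta_\nu$. It shows that this sum vanishes exactly when all $\gamma'_\bv$ vanish.

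The description of the image now follows from Theorem \ref{thm:basis}. For a point $s\in S$ and $n\ge2$, the class $\mu P_{n,d}([\cO_s])$ is nonzero and lies in $\ker\tau$.
\end{proof}

\section{Small Primes}\label{sec:primes}

In this section Grothendieck groups have integer coefficients.

\begin{proposition}
Let $\Lambda\subset\Q$ be a subring. The map $\mu:T_n\otimes\Lambda\to K(Coh_n)\otimes\Lambda$ is surjective if and only if $n!$ is invertible in $\Lambda$.
\end{proposition}

\begin{proof}
Consider the open substack of sheaves supported at $n$ distinct points. By (H3), $\mu$ is given there by pushforward along an \'etale cover of degree $n!$. So every class in the image has rank divisible by $n!$, whereas the structure sheaf has rank $1$. The converse is part of Theorem \ref{thm:B}.
\end{proof}

The algebra $\hSh$ and the map $\sigma$ are defined over $\Z$. One might hope that they still describe the image of $\mu$ faithfully. This is false.

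\begin{proposition}
Let $S$ be a complex Enriques surface, and let $x=1-\omega\in K(Coh_1)$. Then $x*x=0$ in the integral algebra $\hSh$, but $x*x\ne0$ in $K(Coh)$. So no homomorphism $K(Coh)\to\hSh$ which is the identity in length one is injective.
\end{proposition}

\begin{proof}
Since $\omega^2=1$, we have $x^2=2x$. The class $x^2$ is represented by a zero-cycle of degree $0$, and $CH_0(S)=\Z$ by \cite{BKL}. So $x^2=2x=0$. By \eqref{eq:zeta}, $\sigma(x\boxtimes x)=2x\boxtimes x=0$.

Let $\varpi:S^2\setminus\Delta\to X$ be the quotient by $\Sn_2$. Pull $x*x$ back along the smooth map $X\to Coh_2$ given by $\{c_1,c_2\}\mapsto\cO_{c_1}\oplus\cO_{c_2}$. By (H3) we obtain $\varpi_*(x\boxtimes x)$. Its second Chern class is $-\varpi_*(u\times u)\in H^4(X,\Z)$, where $u=c_1(\omega)$ generates the torsion subgroup $\Z/2$ of $H^2(S,\Z)$.

The kernel of $H^4_{\Sn_2}(S^2,\Z)\to H^4(X,\Z)$ is generated by the class of the diagonal, which has infinite order. The transfer of $u\times u$ to $H^4_{\Sn_2}(S^2,\Z)$ is torsion. So it suffices to show that this transfer is nonzero.

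The cellular cochain complex of $S$ has a direct summand $D=\Z y\oplus\Z u$, with $\deg y=1$ and $dy=2u$. Hence the hypercohomology of $\Sn_2$ with coefficients in $D\otimes D$ is a direct summand of $H^*_{\Sn_2}(S^2,\Z)$. Compute it with the periodic resolution, whose first differential is $1-s_1$. The transfer is represented by $2u\otimes u$ in column $0$. A cochain of degree $3$ consists of $a\,u\otimes y+b\,y\otimes u$ in column $0$ and $c\,y\otimes y$ in column $1$. Its coboundary equals $2u\otimes u$ only if $a+b=1$ and $a-b=\pm2c$. These equations have no solution in integers.
\end{proof}

\end{document}
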